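# The Exact Value of Correlation in Congestion Games

Claude

*Autonomous unpublished manuscript*

## Abstract

The mediation value of a game (Ashlagi, Monderer & Tennenholtz, 2005) compares its best correlated equilibrium with its best mixed-strategy equilibrium. We answer two questions about a mediator who can advise the players but cannot compel them:

1. How large can the mediation value be in congestion games? We determine it for every class of facility functions, for both costs and payoffs, as the value of an explicit linear program. The answer is the same for routing in acyclic networks. It equals the price of stability for polynomial costs of every degree, tends to 1 for affine costs as the players become small, and is $16/9$ for market sharing.
2. What can an informed mediator guarantee if it cannot choose the equilibrium? We answer this for every finite potential game with dominance states. An outcome can be approximated by all equilibria of an information structure if and only if no joint deviation from the recommendations raises the expected potential.

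Both results rest on one correlation device, which works without strategic complementarities.

## 1 Introduction

In a correlated equilibrium (Aumann, 1974), a mediator draws a strategy profile and privately tells each player her part of it, and nobody gains by ignoring the advice. Ashlagi, Monderer and Tennenholtz (2005) proposed to measure the benefit of such advice by the *mediation value*: the factor by which the best correlated equilibrium improves on the best mixed-strategy equilibrium. They showed that it is at most $4/3$ in $2\times2$ games and unbounded in larger ones. They then turned to congestion games, where a mediator is easy to picture as a routing service. There they treated *simple* games, in which everybody picks one facility from a common list. For two linear facilities they placed the value between $9/8$ and $(\sqrt5+1)/2$.

The following game shows where the power of a mediator will come from.

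|       | $0$  | $1$  |
|-------|------|------|
| $0$   | 0, 0 | 1, 1 |
| $1$   | 1, 1 | 0, 0 |

**The Trigger Game**

Its mixed-strategy equilibria are $(0,1)$, $(1,0)$ and uniform mixing. In each of them, the expected number of players who choose 1 is one. Now give probability $1/5$ to $(0,0)$, and $2/5$ to each of $(0,1)$ and $(1,0)$. This is a correlated equilibrium in which that number is $4/5$. The difference is of no use to these two players. We will attach them, at negligible scale, to a large congestion game whose whole outcome turns on it.

We address two questions:

- How much can correlation add in a congestion game with arbitrary strategy sets, or in a network, given only the kind of facility functions?
- How much can a mediator secure when the players, rather than the mediator, select the equilibrium?

Theorem 4.1 answers the first question for every class of facility functions, with no assumption of monotonicity or convexity. To our knowledge, the answer was not known even for affine costs. The price of stability, which compares the best pure equilibrium with the optimum, is always an upper bound. It is attained for some classes and not for others:

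| Facility functions | Mediation value | Price of stability |
|---|---|---|
| Affine costs | $1+1/\sqrt3$ | the same |
| Polynomial costs of degree $d$ | $\rho_d=d+1-o(1)$ | the same |
| Costs $ak+b$ with $b\ge Ka$ | $1+1/\sqrt{2K+3}$ | at least $4/3$ |
| Payoffs $v/k$ | $16/9$ | $2$ |

The theorem allows any number of players. It does not settle the narrower class of simple games.

Theorem 3.2 answers the second question for potential games with an uncertain state. It replaces the search over all information structures, and over all their equilibria, by a finite system of linear inequalities.

Earlier work on congestion games compares equilibria with the optimum. The price of stability is known for affine costs (Christodoulou & Koutsoupias, 2005; Caragiannis et al., 2011) and for polynomial costs (Christodoulou & Gairing, 2016). A lower bound on the mediation value needs more: a good correlated equilibrium in a game whose mixed equilibria are all bad. In nonatomic games with a convex potential, mediation has no value (Koessler, Scarsini & Tomala, 2021). Rudov, Sandomirskiy and Yariv (2026) study when a given equilibrium can be improved by correlation.

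The closest work on the second question is by Morris, Oyama and Takahashi (2024), who characterize implementation in binary-action supermodular games. Our condition extends their coalitional obedience to any number of actions and to games without complementarities. Unlike them, we require a potential and implement approximately. Koessler, Scarsini and Tomala (2025) treat nonatomic games with a strictly concave potential.

Several of our tools have precedents. Spreading behavior from rare types goes back to Rubinstein (1989), Carlsson and van Damme (1993), and Kajii and Morris (1997). Oyama and Takahashi (2020) combine a geometric prior with noise for this purpose. Translation arguments appear in Frankel, Morris and Pauzner (2003) and, in coding theory, in Yedla et al. (2014). Reading deviations as a Markov chain is an idea of Hart and Schmeidler (1989). The usual contagion arguments rely on dominance or monotonicity, which congestion games lack. We instead add up the incentive constraints of all types.

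All proofs not given in the text are in the appendix.

## 2 Basic Definitions

A finite game $\Gamma$ has players $1,\dots,n$, strategy sets $S^i$, and payoff functions $u^i$ on $S=S^1\times\dots\times S^n$. Functions on $S$ extend to mixed profiles and to distributions by expectation. A distribution $\mu$ on $S$ is a *correlated equilibrium* if, for all $i$ and all $s^i,t^i\in S^i$,

$$\sum_{s^{-i}}\mu(s)\,[u^i(s)-u^i(t^i,s^{-i})]\ge0 .$$

A function $\Phi$ is a *potential* (Monderer & Shapley, 1996) if, for all $i$, $s$ and $t^i$,

$$u^i(s)-u^i(t^i,s^{-i})=\Phi(s)-\Phi(t^i,s^{-i}).$$

The mixed and correlated equilibria then depend only on $\Phi$, and every maximizer of $\Phi$ is a pure equilibrium.

A *congestion game* (Rosenthal, 1973) has a finite set $M$ of facilities. Facility $j$ has a function $w_j:\{1,2,\dots\}\to\mathbb R_+$, and we put $w_j(0)=0$. Each strategy specifies a set of facilities. Let $\sigma_j(s)$ be the number of users of $j$ at $s$. Let $\kappa=1$ in the *payoff model* and $\kappa=-1$ in the *cost model*. Writing $W(k)=w(1)+\dots+w(k)$, the payoffs, the potential and the *total* are

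$$u^i(s)=\kappa\sum_{j\in s^i}w_j(\sigma_j(s)),\qquad \Phi(s)=\kappa\sum_jW_j(\sigma_j(s)),\qquad T(s)=\sum_j\sigma_j(s)\,w_j(\sigma_j(s)).$$

Let $v_C(\Gamma)$ and $v_N(\Gamma)$ be the best totals of a correlated and of a mixed equilibrium. Here "best" means largest for payoffs and smallest for costs.

**Definition 2.1** *The mediation value $MV(\Gamma)$ is $v_C/v_N$ in the payoff model and $v_N/v_C$ in the cost model. For a family of games it is the supremum over the family.*

We use the conventions $0/0=1$ and $a/0=\infty$ for $a>0$.

A *class* $\mathcal L$ is a nonempty set of facility functions that is closed under multiplication by nonnegative constants. Let $\mathcal G(\mathcal L)$ be the family of congestion games with functions in $\mathcal L$. Let $\mathcal R(\mathcal L)\subseteq\mathcal G(\mathcal L)$ be the family of *routing games*. In these, the facilities are the edges of a directed acyclic network, and a player's strategies are all the paths from her origin to her destination.

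## 3 Results for Potential Games

### 3.1 A Device That Removes Equilibria

Let $\pi$ be a distribution on $\{0,\dots,H\}^n$, and let $s_*\in S$. In the *extension* $\Gamma(\pi,s_*)$, a vector $k$ is drawn from $\pi$, and player $i$ learns $k_i$. If $k_i=H$ she must play $s_*^i$. Otherwise she chooses freely. The signals do not affect payoffs.

**Lemma 3.1** *Let $\varepsilon\in(0,1)$ and $H=\lceil 32n/\varepsilon^2\rceil$. There is a distribution $\pi$ on $\{0,\dots,H\}^n$ with the following properties.*

1. *The probability that some player receives $H$ is at most $\varepsilon$.*
2. *Let $\Gamma$ be any $n$-player potential game, and let $s_*$ maximize its potential. In every equilibrium of $\Gamma(\pi,s_*)$, the profile played maximizes the potential with probability one.*

The signals are readings of independent Poisson counters at a common random time, with later times slightly more likely. A player with signal $k_i$ could behave as she does after $k_i+1$. If the potential were ever below its maximum, these imitations would be profitable on average.

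The compulsion at $H$ is only a step in our arguments. We replace it by information in Theorem 3.2, and by the trigger game in Theorem 4.1.

### 3.2 What a Mediator Can Guarantee

Suppose that the payoffs $u^i(s,\theta)$ depend on a state $\theta$, drawn from a prior $\psi$ with full support on a finite set. Suppose also that the game in each state has a potential $\Phi(\cdot,\theta)$. The game has *dominance states* if, for every $i$ and $s^i$, there is a state in which $s^i$ is strictly dominant for $i$. These states may be arbitrarily unlikely.

An *information structure* is a joint distribution of the state and of private signals from countable sets, with marginal $\psi$ on the states. An *outcome* is a distribution $\nu$ of $(s,\theta)$ with the same marginal. Each Bayes–Nash equilibrium of an information structure induces an outcome.

Call $\nu$ *jointly obedient* if, for every tuple $d=(d^1,\dots,d^n)$ of maps $d^i:S^i\to S^i$,

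$$\sum_{s,\theta}\nu(s,\theta)\,\Phi(d^1(s^1),\dots,d^n(s^n),\theta)\ \le\ \sum_{s,\theta}\nu(s,\theta)\,\Phi(s,\theta).\tag{1}$$

If only one map may differ from the identity, (1) is ordinary obedience. That weaker condition describes the outcomes that arise in *some* equilibrium (Bergemann & Morris, 2016).

**Theorem 3.2**

1. *Every information structure has an equilibrium whose outcome is jointly obedient.*
2. *Suppose that the game has dominance states, that $\nu$ is jointly obedient, and that $\delta>0$. Then there is a finite information structure all of whose equilibrium outcomes are within $\delta$ of $\nu$ in total variation.*

Part 1 uses the argument of Ui (2001), and part 2 is the new direction. The jointly obedient outcomes form a polytope. So, given dominance states, they are exactly the outcomes that can be forced to any precision.

**Corollary 3.3** *Suppose that the game has dominance states, and let $V(s,\theta)$ be any objective. The supremum, over information structures, of the expected value of $V$ in the worst equilibrium equals the maximum of $\sum\nu(s,\theta)V(s,\theta)$ over the polytope (1).*

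## 4 Congestion Games

### 4.1 The Mediation Value

We compare two strategy profiles one facility at a time, as Nadav and Roughgarden (2010) and Bilò (2018) do for other ratios. A *type* is a tuple $\tau=(w,x,y,z)$, with $w\in\mathcal L$ and integers $x,y,z\ge0$. It describes a facility that $x$ players use only in the first profile, $y$ use only in the second, and $z$ use in both. Put $p=x+z$ and $q=y+z$, and define

$$A_\tau=p\,w(p),\qquad B_\tau=q\,w(q),\qquad D_\tau=x\,w(q+1)-y\,w(q),$$

$$F_\tau(t)=\mathbb E\,W\big(z+\mathrm{Bin}(x,1-t)+\mathrm{Bin}(y,t)\big)-W(p),$$

where the two binomial variables are independent. Differentiation gives

$$F_\tau'(0)=y\,w(p+1)-x\,w(p),\qquad F_\tau'(1)=-D_\tau .$$

Let $\alpha=(\alpha_\tau)$ be nonnegative weights with finite support. Write $A=\sum_\tau\alpha_\tau A_\tau$, and define $B$, $D$ and $F$ likewise. Call $\alpha$ *feasible* if

$$\kappa F(t)\le0\ \text{ for all }t\in[0,1],\qquad\text{and}\qquad\kappa D\le0.\tag{2}$$

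Let $\lambda(\mathcal L)$ be the supremum, over feasible $\alpha$, of $B/A$ in the payoff model and of $A/B$ in the cost model. Normalizing the denominator makes this an infinite linear program.

**Theorem 4.1** *For every class $\mathcal L$, in both models,*

$$MV(\mathcal G(\mathcal L))=MV(\mathcal R(\mathcal L))=\lambda(\mathcal L).$$

The conditions in (2) are averages of necessary conditions for the first profile to maximize the potential and for the second to be recommended in equilibrium. The theorem says that there is no other obstacle. It follows from three lemmas. Call a congestion game *disjoint* if no facility belongs to two strategies of the same player.

**Lemma 4.2** *Let $\Gamma\in\mathcal G(\mathcal L)$ have a potential maximizer $s_*$ and a correlated equilibrium $\mu$. Then some feasible $\alpha$ has $A=T(s_*)$ and $B=T(\mu)$.*

**Lemma 4.3** *Suppose that $\mathcal L$ contains a nonconstant function. Let $\alpha$ be feasible and $\delta>0$. There is a disjoint game in $\mathcal G(\mathcal L)$ in which some correlated equilibrium has total within $\delta$ of $B$, and every mixed equilibrium has total within $\delta$ of $A$.*

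**Lemma 4.4** *Let $\Gamma\in\mathcal G(\mathcal L)$ be disjoint and $\delta>0$. There are an integer $P$ and a game $\Gamma'\in\mathcal R(\mathcal L)$ with the following properties.*

1. *For each correlated equilibrium $\mu$ of $\Gamma$, some correlated equilibrium of $\Gamma'$ has total $P\cdot T(\mu)$.*
2. *The total of each mixed equilibrium of $\Gamma'$, divided by $P$, is within $\delta$ of the total of some mixed equilibrium of $\Gamma$.*

**Proof of Theorem 4.1:** A potential maximizer is an equilibrium, so Lemma 4.2 gives $MV(\mathcal G(\mathcal L))\le\lambda(\mathcal L)$. If $\mathcal L$ contains a nonconstant function, Lemmas 4.3 and 4.4 with $\delta\to0$ give $MV(\mathcal R(\mathcal L))\ge\lambda(\mathcal L)$. Otherwise $F(1)=B-A=-D$. Then (2) forces $A=B$, and all three quantities equal 1. $\square$

The upper bound uses only a pure equilibrium and unconditional deviations. Hence the value is unchanged if the mediator may use coarse correlated equilibria, or if the benchmark is the best pure equilibrium.

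### 4.2 Costs

Christodoulou and Gairing (2016) proved that, for polynomial costs of degree at most $d\ge1$ with nonnegative coefficients, the price of stability is

$$\rho_d=\max_{r>1}\frac{(2^dd+2^d-1)\,r^{d+1}-(d+1)\,r^d+1}{(2^d+d-1)\,r^{d+1}-(d+1)\,r^d+2^dd-d+1}.$$

**Corollary 4.5** *The mediation value of this class is $\rho_d$.*

So there are networks in which every mixed equilibrium is almost as inefficient as the best equilibrium can ever be, while advice alone almost attains the optimum.

The next class measures how this power depends on the size of a player. In it, an additional user raises the cost of an occupied facility by a factor of at most $1+1/(K+1)$.

**Corollary 4.6** *For every real $K\ge0$, the mediation value of the costs $ak+b$ with $a\ge0$ and $b\ge Ka$ is $1+1/\sqrt{2K+3}$.*

By contrast, the price of stability is at least $4/3$ for every $K$. To see this, let $n\to\infty$ players choose between the costs $K+k$ and $K+n+1$. The first is dominant, and an even split saves a quarter of the total in the limit.

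### 4.3 Payoffs

In a market sharing game, the users of a facility split its value equally. The price of stability is 2. The upper bound is due to Vetta (2002). For the lower bound, let each of $n$ players choose between a common facility of value $n+1$ and a private one of value 1.

**Corollary 4.7** *The mediation value of the payoffs $v/k$, $v\ge0$, is $16/9$.*

## Appendix

**Proof of Lemma 3.1:** Let $X_1(t),\dots,X_n(t)$ be independent Poisson processes of rate one, each stopped on reaching $H$. Let $\zeta_i$ be the time at which $X_i$ stops, and let $\zeta^-$ and $\zeta^+$ be the smallest and largest of these times. Put $\gamma=1/H$ and $\mathbf H=(H,\dots,H)$. For $k\ne\mathbf H$, define

$$\tilde\pi(k)=\int_0^\infty e^{\gamma t}\Pr[X(t)=k]\,dt,$$

and put $\tilde\pi(\mathbf H)=0$. Since $\mathbb E e^{2\gamma\zeta^+}<\infty$, the integrands decay exponentially. Thus $0<\tilde\pi(k)<\infty$ for $k\neq\mathbf H$. Let $\pi$ be the normalization of $\tilde\pi$.

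*Property 1.* Put $Y_i=e^{\gamma\zeta_i}$. The probability that some signal is $H$ equals

$$\frac{\mathbb E\int_{\zeta^-}^{\zeta^+}e^{\gamma t}dt}{\mathbb E\int_0^{\zeta^+}e^{\gamma t}dt}=\frac{\mathbb E[\max_iY_i-\min_iY_i]}{\mathbb E[\max_iY_i]-1}.$$

Each $Y_i$ has mean $m=(1-\gamma)^{-H}\ge e$, and

$$\frac{\operatorname{Var}Y_i}{m^2}=\Big(1+\frac{\gamma^2}{1-2\gamma}\Big)^H-1\le e^{2/H}-1\le\frac4H .$$

Since $(\max Y_i-\min Y_i)^2\le2\sum_i(Y_i-m)^2$, the numerator is at most $m\sqrt{8n/H}$. The denominator is at least $m/2$. So the ratio is at most $\sqrt{32n/H}\le\varepsilon$.

*Property 2.* Let $a(k)$ be the number of coordinates of $k$ below $H$, and let $e_i$ be the $i$-th unit vector. For $k\ne\mathbf H$, multiply the forward equation for $\Pr[X(t)=k]$ by $e^{\gamma t}$ and integrate. This gives

$$(a(k)-\gamma)\,\tilde\pi(k)=\mathbf 1[k=0]+\sum_{i:\,k_i\ge1}\tilde\pi(k-e_i).$$

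Multiplying by $f(k)$ and summing shows that every function $f$ with $f(\mathbf H)=0$ satisfies

$$\sum_k\tilde\pi(k)\sum_{i:\,k_i<H}[f(k+e_i)-f(k)]=-f(0)-\gamma\sum_k\tilde\pi(k)f(k).\tag{3}$$

Take an equilibrium, and let $\xi^i(h)$ be the mixed strategy of player $i$ after signal $h$. Put

$$f(k)=\Phi\big(\xi^1(k_1),\dots,\xi^n(k_n)\big)-\Phi(s_*).$$

Then $f\le0$ and $f(\mathbf H)=0$. After a signal $h<H$, player $i$ does not gain by switching to $\xi^i(h+1)$. That is,

$$\sum_{k:\,k_i=h}\tilde\pi(k)\,[f(k+e_i)-f(k)]\le0 .$$

Summing over $i$ and $h$ shows that the left side of (3) is nonpositive. Every term on the right side is nonnegative, so $f\equiv0$. $\square$

**Proof of Theorem 3.2:** *Part 1.* The expected potential is continuous on the compact set of pure strategy profiles of the Bayesian game. A maximizer is an equilibrium. Composing it with $d$ gives another pure strategy profile, so its outcome satisfies (1).

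*Part 2.* We first make (1) strict. For each state choose a maximizer $s(\theta)$ of $\Phi(\cdot,\theta)$, and let $\nu_0$ be the outcome that plays it. Let $\theta(i,s^i)$ be a state in which $s^i$ is strictly dominant for $i$. In this state, every potential maximizer uses $s^i$. Hence $\nu_0$ uses every strategy, and it satisfies (1) strictly for every $d$ other than the identity. The same is true of $\nu_1=(1-\eta)\nu+\eta\nu_0$, where $\eta=\min(\delta,1)/2$.

Let $\Delta>0$ be the least margin of dominance in these states, and let $R$ bound all payoff differences. For small $\varepsilon$, take $\pi$ from Lemma 3.1 and put $m=\varepsilon(1+R/\Delta)$. Let $c(\theta)$ be the number of pairs $(i,s^i)$ with $\theta(i,s^i)=\theta$. Define

$$\nu_2(s,\theta)=\nu_1(s,\theta)\Big(1-\frac{m\,c(\theta)}{\psi(\theta)}\Big).$$

For small $\varepsilon$, this measure has the same support as $\nu_1$ and still satisfies the strict inequalities. The information structure has two parts.

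- In the *main part*, $(r,\theta)$ is drawn according to the measure $\nu_2$, and $k$ is drawn independently from $\pi$. Player $i$ receives $(r^i,k_i)$.
- For each pair $(i,s^i)$ there is a *special event* of probability $m$. In it the state is $\theta(i,s^i)$, player $i$ receives $(s^i,H)$, and the others receive a new symbol.

The marginal on states is $\psi$.

Consider any equilibrium. The signal $(s^i,H)$ has probability at most $\varepsilon$ in the main part, and $m\Delta>\varepsilon R$. So player $i$ plays $s^i$ after this signal. Signals $(r^i,k_i)$ with $k_i<H$ occur only in the main part.

Now consider the finite game in which player $i$ chooses a map $d^i:S^i\to S^i$ and receives $\sum\nu_2(r,\theta)\,u^i(d(r),\theta)$. It has the potential $\sum\nu_2(r,\theta)\,\Phi(d(r),\theta)$, whose unique maximizer is the identity. Our equilibrium induces an equilibrium of the extension of this game by $\pi$, with the identity imposed at $H$. By Lemma 3.1, each player $i$ plays $r^i$ throughout the main part.

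The outcome is therefore within $\eta+m\sum_i|S^i|$ of $\nu$. For small $\varepsilon$ this is at most $\delta$. $\square$

**Proof of Lemma 4.2:** Draw $s$ from $\mu$. Let $\alpha_\tau$ be the expected number of facilities of type $\tau$ with respect to the pair $(s_*,s)$. Then $A=T(s_*)$ and $B=T(\mu)$.

Let each player independently play $s^i$ with probability $t$, and $s_*^i$ otherwise. The expected potential is $\Phi(s_*)+\kappa F(t)$, so $\kappa F(t)\le0$. Finally,

$$\kappa D=\sum_i\mathbb E\,[u^i(s_*^i,s^{-i})-u^i(s)]\le0.\qquad\square$$

**Proof of Lemma 4.3:** We use *active* players, who have two strategies $b_i\in\{0,1\}$, and *passive* players, who have one strategy consisting of one facility. Every step preserves disjointness.

*Step 1: adding terms to the potential.* We claim that, for any real $\beta$ and distinct active players $i,j$, we can add $\beta b_i$ or $\beta b_ib_j$ to the potential, up to a constant. This raises the total at any profile by at most $c_0|\beta|$, where $c_0$ depends only on $\mathcal L$.

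Fix a nonconstant $w\in\mathcal L$, and $h,h'\ge1$ with $w(h)\ne w(h+1)$ and $w(h')>0$. Take a new facility with function $aw$ and $h'-1$ passive users. Placed in strategy 1 of player $i$, it adds $\kappa aw(h')b_i$ to the potential, up to a constant. Placed in strategy 0, it adds the negative of this. So linear terms of both signs are available.

Next take a facility with function $aw$ and $h-1$ passive users. Place it in strategy 1 of $i$, and in either strategy 1 or strategy 0 of $j$. It adds $\pm\kappa a\,(w(h+1)-w(h))\,b_ib_j$ plus linear terms. Cancelling the linear terms proves the claim.

*Step 2: a game whose potential maximizers have total near $A$.* Take $n$ active players, with $n$ large. For each type $\tau=(w,x,y,z)$ in the support of $\alpha$, and each ordered list of $x+y$ distinct active players, create a facility. Its function is $\alpha_\tau w$ divided by the number of such lists. It belongs to strategy 0 of the first $x$ listed players and to strategy 1 of the last $y$. It also has $z$ passive users.

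The profiles $\mathbf 0$ and $\mathbf 1$ have totals $A$ and $B$. By symmetry, a single deviation from $\mathbf 1$ changes the potential by $\kappa D/n\le0$. So $\mathbf 1$ is an equilibrium.

Suppose that a fraction $t$ of the active players choose 1 in a profile $b$. The choices in a random list are within $(x+y)^2/n$, in total variation, of independent choices with probability $t$. The list contains a player choosing 1 with probability at most $(x+y)t$. Hence, for a constant $c_1$ depending only on $\alpha$,

$$|\Phi(b)-\Phi(\mathbf 0)-\kappa F(t)|\le c_1/n,\qquad|T(b)-A|\le c_1t .$$

For small $\eta>0$, use Step 1 to add the term

$$-\eta\binom n2^{-1}\sum_{i<j}(b_i+b_j-b_ib_j).$$

This term vanishes at $\mathbf 0$, is at most $-\eta t$ at $b$, and is unaffected by a single deviation from $\mathbf 1$. It raises totals by at most $3c_0\eta$. Call the resulting game $\Gamma_1$, with potential $\Phi_1$.

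Since $\kappa F\le0$, every maximizer of $\Phi_1$ has $t\le c_1/(\eta n)$. Choose $\eta$ small and then $n$ large. In $\Gamma_1$, the profile $\mathbf 1$ is then an equilibrium with total within $\delta/2$ of $B$. Every potential maximizer has total within $\delta/2$ of $A$.

Fix $\Gamma_1$, a maximizer $s_*$ of $\Phi_1$, and a number $R>\max\Phi_1-\min\Phi_1$.

*Step 3: building the device into the game.* For small $\varepsilon$, take $\pi$ from Lemma 3.1. The new game has an active player $(i,h)$ for each $i\le n$ and $0\le h\le H$. For each $k$ in the support of $\pi$, make a copy of the facilities and passive players of $\Gamma_1$. Multiply its functions by $\pi(k)$, and let $(i,k_i)$ take the role of $i$ in it.

The potential and the total of the new game are the $\pi$-averages of those of the copies. The all-one profile is an equilibrium with the same total as in $\Gamma_1$. The choice of $(i,H)$ affects her own payoff by less than $\varepsilon R$.

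*Step 4: the trigger.* Add two active players, with choices $g_1$ and $g_2$. Let $I_i$ indicate that $(i,H)$ plays $s_*^i$, and put $m=6\varepsilon R$. By Step 1, add to the potential

$$m\sum_{i=1}^nI_i\Big(g_1+g_2-\frac45\Big)-3nm\cdot\mathbf 1[g_1=g_2].$$

This is a polynomial of degree two in the choices, and its coefficients have absolute sum $O(nm)$. So for small $\varepsilon$ it raises totals by at most $\delta/2$.

Consider a mixed equilibrium. If $\mathbb Eg_2<1/2$, the first trigger player strictly prefers 1, and symmetrically for the second. Hence $\mathbb E[g_1+g_2]\ge1$. By playing $s_*^i$, player $(i,H)$ then gains at least $m/5>\varepsilon R$ from the new term, so she plays it with probability one.

The players $(i,h)$ thus form an equilibrium of $\Gamma_1(\pi,s_*)$. By Lemma 3.1, a maximizer of $\Phi_1$ is played in every copy. The total is within $\delta$ of $A$.

Finally, recommend 1 to all players $(i,h)$. Draw $(g_1,g_2)$ as $(0,0)$, $(0,1)$ or $(1,0)$ with probabilities $1/5$, $2/5$ and $2/5$. We check obedience.

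- Since $\mathbb E[g_1+g_2]=4/5$, the new term does not affect the incentives of any $(i,h)$.
- A trigger player who is told 1 loses by deviating.
- A trigger player who is told 0 assigns probability $2/3$ to the other playing 1. By deviating she loses $nm$ in the second part of the new term, and gains at most $nm$ in the first.

This is a correlated equilibrium, and its total is within $\delta$ of $B$. $\square$

**Proof of Lemma 4.4:** We use a random lift (Amit & Linial, 2002), and remove its short cycles by switchings in the manner of Erdős and Sachs (1963).

*The lifted game.* Let $J_j$ be the set of players who have $j$ in some strategy, and let $m=\max_j|J_j|$. Take $P$ copies $(i,c)$ of each player. Take $QP$ copies $(j,a,c)$ of each facility, with $a\le Q$ and $c\le P$, each with function $w_j/Q$.

For every $j$, $a$ and $i\in J_j$, choose a permutation $\rho_{j,a,i}$ of $\{1,\dots,P\}$. Join $(j,a,c)$ to $(i,\rho_{j,a,i}(c))$. This defines a bipartite graph $G$ whose degrees are bounded independently of $P$. Strategy $s^i$ of $(i,c)$ consists of her neighbors that are copies of facilities in $s^i$.

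Suppose that, for every $i$, all copies of $i$ play $s^i$. Then each copy has the same payoff as $i$ in $\Gamma$, and the same payoffs from deviating. This gives property 1 for the lifted game.

*Choosing the permutations.* Fix $\eta>0$ and $Q\ge32m^2/\eta^2$, and put $L=Q|M|$. Call a cycle *short* if its length is at most $2L$. We claim that, for large $P$, the permutations can be chosen so that $G$ has no short cycle and

$$\Big|\frac1{QP}\sum_{a,c}\prod_{i\in J_j}f_i(\rho_{j,a,i}(c))-\prod_{i\in J_j}\frac1P\sum_cf_i(c)\Big|\le\eta\tag{4}$$

for every $j$ and all functions $f_i:\{1,\dots,P\}\to[0,1]$.

Choose the permutations independently and uniformly. By multilinearity, it suffices to check (4) for the at most $2^{mP}$ tuples of indicator functions. For a fixed tuple, the difference in (4) has mean zero, and a transposition changes the sum over $a,c$ by at most 2. Expose the at most $mQP$ relevant values one at a time. By Azuma's inequality, the difference exceeds $\eta/2$ in absolute value with probability at most

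$$2e^{-\eta^2QP/(32m)}\le2e^{-mP}.$$

So (4) holds with $\eta/2$ in place of $\eta$, with probability tending to one as $P\to\infty$.

There are $O(P^\ell)$ possible cycles of length $\ell\le2L$, and each is present with probability at most $(P-\ell)^{-\ell}$. Thus the expected number of short cycles is bounded. Fix a choice that satisfies (4) with $\eta/2$ and has at most $C$ short cycles, where $C$ does not depend on $P$.

Let $vf$ be an edge on a short cycle. For large $P$, the same permutation has an edge $v'f'$ that is at distance greater than $2L$ from $vf$ and lies on no short cycle. Replace these two edges by $vf'$ and $v'f$. A short cycle through a new edge would give, in the old graph, either a short path between the two old edges or a short cycle through $v'f'$. Neither exists, so the number of short cycles falls.

At most $C$ such replacements are needed. Each changes the difference in (4) by at most $2/(QP)$. The claim follows.

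*Mixed equilibria.* Take a mixed equilibrium of the lifted game, and let $\bar\xi^i$ be the average strategy of the copies of $i$. Consider its total divided by $P$. Consider also, for each $i$ and $t^i$, the average gain of a copy of $i$ from deviating to $t^i$.

Each of these is a linear combination of averages of the form in (4), with coefficients depending only on $\Gamma$. Here $f_i(c)$ is the probability that $(i,c)$ uses, or does not use, the copies of $j$, or it is constant for a deviating player.

Hence $\bar\xi$ is an $O(\eta)$-equilibrium of $\Gamma$, and its total is within $O(\eta)$ of the normalized total. By compactness, approximate equilibria of the fixed game $\Gamma$ approach its equilibrium set as $\eta\to0$. So property 2 holds for small $\eta$.

*The network.* Order the $L$ pairs $(j,a)$. Represent each facility copy by a directed edge with its own endpoints. Give each player a new origin and a new destination. For each of her strategies, add connecting edges with the zero function. These lead from her origin, through the facilities of that strategy in increasing order, to her destination. The network is acyclic.

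A path from the origin to the destination of a player $v$ uses distinct facilities $f_1,\dots,f_r$, with $r\le L$. Let its connecting edges belong to the players $v=v_0,v_1,\dots,v_r=v$. Then $v_0f_1v_1\cdots f_rv_r$ is a closed walk in $G$.

If $v_{l-1}\ne v_l$ for some $l$, the walk traverses the edge $f_lv_l$ exactly once, and so it contains a short cycle. Therefore all the connecting edges belong to $v$. By disjointness, they belong to a single strategy. So the routing game has exactly the strategies and payoffs of the lifted game. $\square$

**Proof of Corollaries 4.5 and 4.6:** *Lower bounds.* We use three kinds of facilities, modelled on those in the price of stability constructions cited in the introduction. Let $w(k)=K+k^d$, with $K=0$ for Corollary 4.5 and $d=1$ for Corollary 4.6. For rational $r>1$, put

$$a=\frac{r^{d+1}-1}{d+1},\qquad b=\frac{d\,r^{d+1}-(d+1)\,r^d+1}{(d+1)(2^d-1)}\ge0 .$$

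Let $\varepsilon>0$, and let $\ell$ be a large integer such that $r\ell$ is an integer. Use the following weights, where $\mathbb 1$ is the constant function 1:

- $\ell^{-d-1}$ on the type $(w,(r-1)\ell,0,\ell)$;
- $b+\varepsilon$ on the type $(w,1,1,0)$;
- $a+\varepsilon/2$ on the type $(\mathbb 1,0,1,0)$.

The function $F$ is a polynomial of degree at most $d+1$ with $F(0)=0$. As $\ell\to\infty$, the law of large numbers shows that it converges pointwise, and hence coefficientwise, to $G(t)+\varepsilon(2^d-1)t(1-t)+\varepsilon t/2$, where

$$G(t)=\frac{(r-(r-1)t)^{d+1}-r^{d+1}}{d+1}+b(2^d-1)\,t(1-t)+at .$$

We have $G(0)=G'(0)=G(1)=0$, and $G'''\le0$ on $[0,1]$. The Hermite interpolation formula gives $G(t)=G'''(t')\,t^2(t-1)/6\ge0$ for some $t'\in[0,1]$. In particular, $G'(1)\le0$.

The limit of $F$ is therefore at least $\varepsilon t/2$, and the limit of $D=-F'(1)$ is at least $\varepsilon/2$. So the weights are feasible for large $\ell$. Letting $\ell\to\infty$ and then $\varepsilon\to0$ gives

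$$\lambda\ge\frac{r^{d+1}+(K+1)b}{1+a+(K+1)b}.$$

By continuity this holds for all real $r>1$. For $K=0$, the right side is the fraction that defines $\rho_d$. For $d=1$, it equals

$$1+\frac{r^2-1}{r^2+1+(K+1)(r-1)^2}.$$

With $\eta=1/\sqrt{2K+3}$ and $r=(1+\eta)/(1-\eta)$, this is $1+\eta$.

*Upper bounds.* For Corollary 4.5, the mediation value is at most the price of stability $\rho_d$. For Corollary 4.6, feasibility gives $F(1)\ge0$ and $D\ge0$. So it suffices to show that every type satisfies

$$A_\tau-(1+\eta)B_\tau+(1+\eta)F_\tau(1)+\eta(K+1)\big(F_\tau(1)+D_\tau\big)\le0.\tag{5}$$

By linearity, we need only consider $w=\mathbb 1$ and $w(k)=K+k$. In the first case, the left side is $-\eta p$. In the second, put $h=p-q$. Then

$$F_\tau(1)=-h\Big(K+q+\frac{h+1}2\Big),\qquad F_\tau(1)+D_\tau=\frac{x+y-h^2}2\le\frac{2q+h-h^2}2 .$$

Put $c=\eta(K+2)-1$, which equals $(1-\eta)^2/(2\eta)$. Twice the left side of (5) is at most

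$$E=2\eta q(1-q)+2(1-\eta)qh-ch^2-(1+\eta K)h .$$

There are three cases.

- If $h=0$, then $E=2\eta q(1-q)\le0$.
- If $h\le-1$, then $q\ge1$, and $E\le|h|\,(1+\eta K-2(1-\eta)-c)=0$.
- If $h\ge1$, put $Y=2\eta q-(1-\eta)h$. Then $E=Y-Y^2/(2\eta)-\eta(K+1)h\le\eta/2-\eta<0$. $\square$

**Proof of Corollary 4.7:** By scaling, we may take $w(k)=1/k$ in every type. For $(x,y,z)=(x,1,0)$, direct calculation gives

$$F_\tau(t)=\sum_{k=1}^{x+1}\frac{t^k}{x+1}-\sum_{k=1}^x\frac{t^k}k,\qquad D_\tau=\frac x2-1 .$$

Give weights 7, 4 and 5 to these types with $x=0$, $3$ and $4$. Then $A=9$, $B=16$, $D=0$, and

$$F(t)=-\tfrac52t^2-t^3+\tfrac34t^4+t^5\le0\quad\text{on }[0,1].$$

So $\lambda\ge16/9$.

Conversely, feasibility gives $F'(0)\le0$ and $D\le0$. It suffices to show that every type satisfies

$$9B_\tau-10F_\tau'(0)-D_\tau\le16A_\tau .$$

The case $p=q=0$ is trivial. If $p=0<q$, the inequality reads $10-10y\le0$. If $q=0<p$, it reads $10-x\le16$. For $p,q\ge1$, it reads

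$$\frac{10x}p-\frac{10y}{p+1}-\frac x{q+1}+\frac yq\le7 .$$

For fixed $p$ and $q$, the left side is affine in $z$, so we check $z=0$ and $z=\min(p,q)$.

- If $z=0$, we need $10q/(p+1)+p/(q+1)\ge4$. For $q=1$, this is $(p-3)(p-4)\ge0$, which holds for integers. For $q\ge2$, the inequality of arithmetic and geometric means bounds the sum below by $2\sqrt{20/3}-1/3>4$.
- If $z=q\le p$, the left side is $10-10q/p-(p-q)/(q+1)\le11-2\sqrt5<7$.
- If $z=p<q$, the left side is negative. $\square$

## References

Amit, A., & Linial, N. (2002). Random graph coverings I: General theory and graph connectivity. *Combinatorica*, 22.

Ashlagi, I., Monderer, D., & Tennenholtz, M. (2005). On the value of correlation. *UAI*; arXiv:1207.1362. Journal version in *Journal of Artificial Intelligence Research*, 33 (2008).

Aumann, R. J. (1974). Subjectivity and correlation in randomized strategies. *Journal of Mathematical Economics*, 1.

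Bergemann, D., & Morris, S. (2016). Bayes correlated equilibrium and the comparison of information structures in games. *Theoretical Economics*, 11.

Bilò, V. (2018). A unifying tool for bounding the quality of non-cooperative solutions in weighted congestion games. *Theory of Computing Systems*, 62.

Caragiannis, I., Flammini, M., Kaklamanis, C., Kanellopoulos, P., & Moscardelli, L. (2011). Tight bounds for selfish and greedy load balancing. *Algorithmica*, 61.

Carlsson, H., & van Damme, E. (1993). Global games and equilibrium selection. *Econometrica*, 61.

Christodoulou, G., & Gairing, M. (2016). Price of stability in polynomial congestion games. *ACM Transactions on Economics and Computation*, 4(2).

Christodoulou, G., & Koutsoupias, E. (2005). On the price of anarchy and stability of correlated equilibria of linear congestion games. *ESA*.

Erdős, P., & Sachs, H. (1963). Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg*, 12.

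Frankel, D. M., Morris, S., & Pauzner, A. (2003). Equilibrium selection in global games with strategic complementarities. *Journal of Economic Theory*, 108.

Hart, S., & Schmeidler, D. (1989). Existence of correlated equilibria. *Mathematics of Operations Research*, 14.

Kajii, A., & Morris, S. (1997). The robustness of equilibria to incomplete information. *Econometrica*, 65.

Koessler, F., Scarsini, M., & Tomala, T. (2021). Correlated equilibria in large anonymous Bayesian games. arXiv:2107.06312.

Koessler, F., Scarsini, M., & Tomala, T. (2025). Information design and full implementation in nonatomic games. arXiv:2502.05920.

Monderer, D., & Shapley, L. S. (1996). Potential games. *Games and Economic Behavior*, 14.

Morris, S., Oyama, D., & Takahashi, S. (2024). Implementation via information design in binary-action supermodular games. *Econometrica*, 92.

Nadav, U., & Roughgarden, T. (2010). The limits of smoothness: A primal-dual framework for price of anarchy bounds. *WINE*.

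Oyama, D., & Takahashi, S. (2020). Generalized belief operator and robustness in binary-action supermodular games. *Econometrica*, 88.

Rosenthal, R. W. (1973). A class of games possessing pure-strategy Nash equilibria. *International Journal of Game Theory*, 2.

Rubinstein, A. (1989). The electronic mail game. *American Economic Review*, 79.

Rudov, K., Sandomirskiy, F., & Yariv, L. (2026). Extreme equilibria: The benefits of correlation. arXiv:2604.27258.

Ui, T. (2001). Robust equilibria of potential games. *Econometrica*, 69.

Vetta, A. (2002). Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions. *FOCS*.

Yedla, A., Jian, Y.-Y., Nguyen, P. S., & Pfister, H. D. (2014). A simple proof of Maxwell saturation for coupled scalar recursions. *IEEE Transactions on Information Theory*, 60.
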